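\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\ba{\mathbf{a}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\title[Absolute bounds for Diophantine tuples]
{Absolute bounds for Diophantine tuples with prescribed primes in the denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is expected that the size of a rational Diophantine tuple, and more generally of a $D(n)$-tuple, is bounded by an absolute constant. We prove bounds of this kind, up to finitely many exceptions, when the primes involved lie in an arbitrary fixed finite set. The bounds do not depend on this set or on its cardinality. For all but finitely many $n$ composed of the given primes, a $D(n)$-tuple has at most $148$ elements coprime to $n$. Over any number field, only finitely many Diophantine $m$-tuples of $S$-integers have all their elements of logarithmic height at least $\varepsilon$ times that of the tuple, where $m$ depends on $\varepsilon$ alone.
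\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field. We call $m$ distinct nonzero elements $a_1,\dots,a_m$ of $K$ a Diophantine $m$-tuple in $K$ if $a_ia_j+1$ is a square in $K$ whenever $i\ne j$. For $K=\Q$ one speaks of a rational Diophantine $m$-tuple. For a nonzero integer $n$, a $D(n)$-tuple is a set of nonzero integers such that $cc'+n$ is a square for any two distinct members $c,c'$. Multiplying a rational Diophantine tuple by a common denominator $Q$ turns it into a $D(Q^2)$-tuple.

In positive integers the picture is now complete. He, Togb\'e and Ziegler \cite{HTZ} ruled out quintuples, and Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS} recently showed that every quadruple is regular. Over $\Q$ the longest known tuples have six elements. The first one,
\begin{equation}\label{eq:gibbs}
\left\{\frac{11}{192},\frac{35}{192},\frac{155}{27},\frac{512}{27},\frac{1235}{48},\frac{180873}{16}\right\},
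\end{equation}
is due to Gibbs \cite{Gibbs}. Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} constructed infinitely many, and Dujella, Kazalicki and Petri\v{c}evi\'c \cite{DKP} found infinitely many that contain a strong pair. Behind these constructions stands the question of how long a tuple can be. An absolute bound follows from Lang's conjecture (see \cite{DKMS}), but none is known unconditionally.

The known bounds for $D(n)$-tuples of positive integers depend on $n$. Dujella \cite{D02} showed that at most $21$ elements are greater than or equal to $|n|^3$, and Yip \cite{Yip} bounded the total number of elements by $(2+o(1))\log|n|$. Dujella and Luca \cite{DL} obtained the bound $3\cdot2^{168}$ when $|n|$ is prime, and a bound in terms of the number of prime factors when $n$ is squarefree. Dujella \cite{D26} has extended the first result to prime powers, where fewer than $2^{121}$ elements are coprime to $n$. The absolute bounds in \cite{DL,D26} rely on $n$ having only one prime factor.

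In this paper we obtain bounds that are independent of the number of primes. We normalize the absolute values of $K$ so that $|x|_v=|x|_p^{[K_v:\Q_p]/[K:\Q]}$ for $x\in\Q$ and $v\mid p\le\infty$. For a tuple $\ba=(a_1,\dots,a_m)$ and a finite set $S$ of places, put
\begin{align*}
\|\ba\|_v&=\max(1,|a_1|_v,\dots,|a_m|_v), & H(\ba)&=\prod_v\|\ba\|_v,\\
H_S(a_i)&=\prod_{v\in S}\max(1,|a_i|_v), & G_S(\ba)&=\prod_{v\in S}\min_i\max(1,|a_i|_v).
\end{align*}
Thus $H(\ba)$ is the height of the tuple, and $H_S(a_i)$ is the height of $a_i$ when $a_i$ is an $S$-integer. If $K=\Q$ and $S$ consists of primes, then $G_S(\ba)$ is the $S$-part of the greatest common divisor of the denominators. Our main result is the following.

\begin{theorem}\label{thm:1}
For every $0<\varepsilon\le1$ there is an integer $m=m(\varepsilon)=O(\varepsilon^{-4}\log(2/\varepsilon))$ with the following property. For every number field $K$ and every finite set $S$ of places of $K$, only finitely many Diophantine $m$-tuples $\ba$ in $K$ satisfy
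\begin{equation}\label{eq:main}
H_S(a_i)\ge H(\ba)^{\varepsilon}\qquad(1\le i\le m).
\end{equation}
\end{theorem}

When the elements have a large denominator in common, the length can be taken quite small.

\begin{theorem}\label{thm:2}
Let $K$ be a number field and $S$ a finite set of places of $K$.
\begin{enumerate}
\item[a)] The Diophantine sextuples in $K$ with $G_S(\ba)\ge H(\ba)^{0.98}$ are not Zariski dense in $K^6$. Only finitely many Diophantine $16$-tuples in $K$ satisfy this inequality.
\item[b)] Only finitely many Diophantine $54$-tuples in $K$ satisfy $G_S(\ba)\ge H(\ba)^{2/5}$.
\end{enumerate}
\end{theorem}

For $D(n)$-tuples these theorems have the following consequence.

\begin{theorem}\label{thm:3}
Let $P$ be a finite set of primes and let $0<\varepsilon\le1$. For all but finitely many integers $n$ whose prime factors lie in $P$, every $D(n)$-tuple has
\begin{enumerate}
\item[a)] at most $148$ elements coprime to $n$, of which at most $15$ have absolute value at most $|n|^{0.51}$;
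\item[b)] at most $m(\varepsilon/6)+41$ elements $c$ with $\gcd(c^2,n)\le|n|^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

Take $n=Q^2$, where $Q$ is the least common denominator of a rational Diophantine tuple. If $Q$ is composed of primes from $P$ and is large enough, then at most $148$ elements have denominator $Q$, and at most $m(\varepsilon/6)+41$ have denominator at least $Q^\varepsilon$.

\begin{remark}
These results fall short of an absolute bound for all rational Diophantine tuples. The finite exceptional sets depend on the primes, and we cannot determine them effectively. Moreover, \eqref{eq:main} leaves out long tuples with pairwise coprime denominators, and tuples whose elements have very different heights.
\end{remark}

\section{Expansions at infinity and the congruences of \cite{DL}}\label{sec:exp}

Write $c_ic_j+n=x_{ij}^2$ for a $D(n)$-tuple. If $n$ is prime, then $x_{13}x_{24}\equiv\pm x_{14}x_{23}\pmod n$. Congruences of this kind are the basis of \cite{DL} and \cite{D26}. When $n$ has many prime factors, the sign changes from prime to prime, and each choice of sign may account for only a small part of $n$. So we are led to the following question.

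\begin{question}
Can congruences that hold with different signs at different primes be used together, with no loss in the number of primes?
\end{question}

In this section we construct stronger congruences, for one choice of signs at a time. They are combined in Section \ref{sec:subspace}.

For a set $I$ of $e$ indices put $E=\binom e2$ and
$$
P_I=K[z,\alpha_i:i\in I],\qquad
R_I=P_I[\rho_{ij}]\big/(\rho_{ij}^2-\alpha_i\alpha_j-z^2),
$$
with one variable $\rho_{ij}=\rho_{ji}$ for each pair of distinct indices. All variables have degree $1$, and we call homogeneous elements forms. The squarefree monomials in the $\rho_{ij}$ are a basis of $R_I$ over $P_I$. Hence the part of degree $M$ satisfies
\begin{equation}\label{eq:dim}
\dim(R_I)_M=\bigl(2^E/e!+o(1)\bigr)M^e .
\end{equation}
The polynomials $\alpha_i\alpha_j+z^2$ are irreducible and pairwise nonproportional. So they are independent modulo squares, and $R_I$ is a domain. Since $R_I$ is integral over $P_I$, each of its nonzero elements divides a nonzero element of $P_I$. Therefore
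\begin{equation}\label{eq:inj}
\text{a homomorphism from $R_I$ that is injective on $P_I$ is injective.}
\end{equation}

Let $(1+X)^{1/2}=\sum_{l\ge0}b_lX^l$ be the binomial series. Its coefficients are nonzero, and $|b_l|_v\le4^l$ at every place. For a family of signs $\sigma=(\sigma_{ij})$ define a homomorphism $\varphi_\sigma:R_I\to K[t_i^{\pm1}:i\in I][[z]]$ by
$$
z\mapsto z,\qquad \alpha_i\mapsto t_i^2,\qquad
\rho_{ij}\mapsto\sigma_{ij}t_it_j\left(1+\frac{z^2}{t_i^2t_j^2}\right)^{1/2}.
$$
It is injective by \eqref{eq:inj}. We denote by $\ord_\sigma F$ the order of $\varphi_\sigma(F)$ in $z$. If $F$ is a form of degree $f$, then $\varphi_\sigma(F)$ is a sum of terms
\begin{equation}\label{eq:term}
\pm c\,z^{l_0}\,t^{w}\prod_{i<j}b_{l_{ij}}\left(\frac{z^2}{t_i^2t_j^2}\right)^{l_{ij}},
\end{equation}
where $c$ is a coefficient of $F$ and $t^w$ is a monomial of degree $2(f-l_0)$ with nonnegative exponents. The exponent of $z$ in \eqref{eq:term} is $l=l_0+2\sum l_{ij}$.

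Forms of large order can first be obtained by counting dimensions. Put
$$
\tau_e=\frac{2^{(e-1)/2}-2}{e-2},\qquad
\beta(e,\tau)=\tau-\frac{(2+(e-2)\tau)^{e+1}}{(e-2)^2(e+1)2^{E}} .
$$

\begin{proposition}\label{prop:count}
Let $|I|=e\ge4$, let $\tau>0$, and let $\beta<\beta(e,\tau)$. For all large $M$ and all $\sigma$,
\begin{enumerate}
\item[a)] there is a nonzero $F\in(R_I)_M$ with $\ord_\sigma F\ge\tau_eM$;
\item[b)] there is a basis $g_1,\dots,g_N$ of $(R_I)_M$ with $\sum_i\ord_\sigma g_i\ge\beta MN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in(R_I)_M$. By \eqref{eq:term}, the coefficient of $z^l$ in $\varphi_\sigma(F)$ is a combination of Laurent monomials of total degree $2(M-l)$ in which every exponent is at least $-l$. There are $\binom{2M+(e-2)l+e-1}{e-1}$ such monomials. Let $W_T\subset(R_I)_M$ be the subspace of forms of order at least $T$, and let $N=\dim(R_I)_M$. Summing over $l<T$ and using \eqref{eq:dim}, we get
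\begin{equation}\label{eq:codim}
\frac{\dim W_T}{N}\ge1-\frac{(2+(e-2)T/M)^e}{(e-2)2^E}-o(1)\qquad(M\to\infty),
\end{equation}
uniformly for bounded $T/M$. For $T=\lceil\tau_eM\rceil$ the right side tends to $1-1/(e-2)>0$, which gives a).

For b) take a basis adapted to the filtration $(W_T)$. The sum of its orders is $\sum_{T\ge1}\dim W_T$. By \eqref{eq:codim} and comparison with an integral, the terms with $T\le\tau M$ contribute at least $(\beta(e,\tau)-o(1))MN$.
\end{proof}

The forms in a) have very large order, but they might vanish at the tuples we are interested in. The next form has smaller order, and we shall see that it does not vanish. If $|I|=2k$, split $I$ into two halves $I_1,I_2$ and put
$$
\Delta_\sigma=\det(\sigma_{ij}\rho_{ij})_{i\in I_1,\,j\in I_2}.
$$
For $k=2$ this is the expression in the congruence above. Its use for larger $k$ is in the spirit of the determinant method of Bombieri and Pila \cite{BP}.

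\begin{definition}
A \textbf{point} $x$ is a Diophantine tuple $\ba$ in $K$ together with elements $r_{ij}\in K$ such that $r_{ij}^2=a_ia_j+1$. A form is evaluated at $x$ by putting $z=1$, $\alpha_i=a_i$, $\rho_{ij}=r_{ij}$.

Suppose that $|a_i|_v\ge4$ for all $i$ in a set $I$ of indices. We say that $x$ has \textbf{type} $\sigma$ on $I$ at $v$ if there are square roots $t_i$ of the $a_i$, in a finite extension of $K_v$, such that
$$
r_{ij}=\sigma_{ij}t_it_j\sum_{l\ge0}b_l(a_ia_j)^{-l}\qquad(i,j\in I,\ i\ne j).
$$
\end{definition}

The series converge and both sides have the same square, so such a point always has a type.

\begin{proposition}\label{prop:local}
Let $x$ have type $\sigma$ on $I$ at $v$, and let $|a_i|_v\ge\Theta\ge4$ for all $i\in I$.
\begin{enumerate}
\item[a)] For every nonzero form $F\in R_I$ of degree $f$ we have
$$|F(x)|_v\ll\|\ba\|_v^f\,\Theta^{-\ord_\sigma F},$$
with a constant depending only on $F$ and $v$.
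\item[b)] If $|I|=2k$, then $\Delta_\sigma$ has degree $k$ and $\ord_\sigma\Delta_\sigma=k(k-1)$. Moreover, $\Delta_\sigma(x)\ne0$ if $\Theta$ is large enough in terms of $k$ and $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The value $F(x)$ is the sum of the terms \eqref{eq:term} at $z=1$ and at the chosen square roots $t_i$. Since $\|\ba\|_v\ge\Theta$, such a term has absolute value
$$
\ll\|\ba\|_v^{f-l_0}(4/\Theta^2)^{\sum l_{ij}}\le\|\ba\|_v^f(2/\Theta)^l .
$$
There are $O((l+1)^E)$ terms with a given $l$, and they add up to zero if $l<\ord_\sigma F$. Summing over the remaining $l$ gives a).

For b), let $V$ denote the Vandermonde determinant in $k$ variables. By the Cauchy--Binet formula,
\begin{align*}
\det\bigl((1+X_iY_j)^{1/2}\bigr)
&=\sum_{0\le l_1<\dots<l_k}b_{l_1}\cdots b_{l_k}\det(X_i^{l_h})\det(Y_j^{l_h})\\
&=V(X)V(Y)U(X,Y),
\end{align*}
where $U$ is a power series with constant term $b_0b_1\cdots b_{k-1}\ne0$. The series $U$ converges $v$-adically near the origin, since it is obtained from a convergent series by finitely many divided differences. Substituting $X_i=z/t_i^2$ for $i\in I_1$ and $Y_j=z/t_j^2$ for $j\in I_2$, we obtain
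$$
\varphi_\sigma(\Delta_\sigma)=V(X)V(Y)U(X,Y)\prod_{i\in I}t_i ,
$$
which has order $k(k-1)$. The same formula with $X_i=1/a_i$ and $Y_j=1/a_j$ gives $\Delta_\sigma(x)$. Here the Vandermonde factors are nonzero because the $a_i$ are distinct, and $U\ne0$ when $\Theta$ is large.
\end{proof}

\section{Generic sequences and the Subspace Theorem}\label{sec:subspace}

We use the Subspace Theorem of Schmidt and Schlickewei in the following form \cite[Theorem 7.2.2]{BG}. For $y\in K^N\setminus\{0\}$ put $|y|_v=\max_i|y_i|_v$ and $\mathcal H(y)=\prod_v|y|_v$.

\begin{theorem}\label{thm:schmidt}
Let $N\ge2$ and $\eta>0$. For each $v\in S$ let $L_{v,1},\dots,L_{v,N}$ be linearly independent linear forms in $N$ variables over $K$. Then the solutions $y\in K^N\setminus\{0\}$ of
$$
\prod_{v\in S}\prod_{i=1}^N\frac{|L_{v,i}(y)|_v}{|y|_v}<\mathcal H(y)^{-N-\eta}
$$
lie in finitely many proper subspaces of $K^N$.
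\end{theorem}

Fix $m$, put $[m]=\{1,\dots,m\}$, and consider an infinite sequence of points $x$ whose tuples have length $m$ and satisfy $H=H(\ba)\to\infty$. From now on, implied constants do not depend on the term of the sequence, and ``almost all'' means all but finitely many.

\begin{definition}
The sequence is \textbf{generic} if every form in $R_{[m]}$ that vanishes at infinitely many terms vanishes at almost all terms.
\end{definition}

Every sequence has a generic subsequence. Indeed, attach to each infinite subsequence the ideal generated by the forms that vanish at almost all of its terms. Since $R_{[m]}$ is Noetherian, one of these ideals is maximal among them, and the corresponding subsequence is generic.

The ideal $\fp$ of a generic sequence is a homogeneous prime ideal, and $z\notin\fp$. For $J\subset[m]$ let $A_J$ be the image of $R_J$ in $R_{[m]}/\fp$. Call $J$ \textbf{free} if $z$ and the $\alpha_i$, $i\in J$, are algebraically independent modulo $\fp$. In that case $A_J=R_J$ by \eqref{eq:inj}. In general, let $d(J)$ be the largest size of a free subset of $J$. Then $A_J$ is a graded domain of dimension $d(J)+1$ generated in degree $1$, so
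\begin{equation}\label{eq:hilbert}
\dim(A_J)_M=(c_J+o(1))M^{d(J)}\qquad\text{with }c_J>0 .
\end{equation}

The next two propositions follow the filtration method of Corvaja and Zannier \cite{CZ}. General forms of this method are due to McKinnon and Roth \cite{MR} and to Ru and Vojta \cite{RV}. We include proofs of the versions we need.

\begin{proposition}\label{prop:bases}
Consider a generic sequence. Let $J\subset[m]$, $M\ge1$ and $N=\dim(A_J)_M$. For each $v\in S$ let $g_{v,1},\dots,g_{v,N}\in(R_J)_M$ represent a basis of $(A_J)_M$. If
$$
\prod_{v\in S}\prod_{i=1}^N\frac{|g_{v,i}(x)|_v}{\|\ba\|_v^M}\ll H^{-\gamma MN},
$$
then $\gamma\le1$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_N$ represent a basis of $(A_J)_M$, and put $y=(g_1(x),\dots,g_N(x))$. For almost all terms we have $y\ne0$ and $g_{v,i}(x)=L_{v,i}(y)$, where $L_{v,1},\dots,L_{v,N}$ are fixed independent linear forms over $K$. Also $|y|_v\le C_v\|\ba\|_v^M$ at all places, with $C_v=1$ at all but finitely many of them. Hence $\mathcal H(y)\ll H^M$, and
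\begin{align*}
\prod_{v\in S}\prod_{i}\frac{|L_{v,i}(y)|_v}{|y|_v}
&=\mathcal H(y)^{-N}\prod_{v\notin S}|y|_v^N\prod_{v\in S}\prod_i|g_{v,i}(x)|_v\\
&\ll\mathcal H(y)^{-N}H^{-(\gamma-1)MN}.
\end{align*}
Suppose that $\gamma>1$. If $N=1$, the left side is a positive constant while the right side tends to zero, which is impossible. If $N\ge2$, then almost all $y$ satisfy the inequality of Theorem \ref{thm:schmidt} with $\eta=(\gamma-1)N/2$. So a nontrivial linear combination of the $g_i$ vanishes at infinitely many terms. It then lies in $\fp$, contrary to the choice of the $g_i$.
\end{proof}

The following proposition answers the question from Section \ref{sec:exp}. The loss is a factor $d(J)+1$, however many places there are.

\begin{proposition}\label{prop:forms}
Consider a generic sequence and let $J\subset[m]$. For each $v\in S$ let $F_v\in R_J$ be a form of degree $f_v\ge1$ that is not in $\fp$, and suppose that
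$$
|F_v(x)|_v\ll\bigl(\|\ba\|_vH^{-\gamma_v}\bigr)^{f_v}
$$
with $\gamma_v\ge0$. Then $\sum_{v\in S}\gamma_v\le d(J)+1$.
\end{proposition}

\begin{proof}
Write $A=A_J$, $d=d(J)$ and $N=\dim A_M$. Since $A$ is a domain, the subspaces $F_v^jA_{M-jf_v}$ form a decreasing filtration of $A_M$ and have dimension $\dim A_{M-jf_v}$. Choose a basis adapted to this filtration. It is represented by forms $g_{v,i}=F_v^{j_{v,i}}h_{v,i}$, and by \eqref{eq:hilbert}
$$
\sum_ij_{v,i}=\sum_{j\ge1}\dim A_{M-jf_v}=\left(\frac1{f_v(d+1)}+o(1)\right)MN\qquad(M\to\infty).
$$
We have $|g_{v,i}(x)|_v\ll\|\ba\|_v^MH^{-\gamma_vf_vj_{v,i}}$. Applying Proposition \ref{prop:bases} for each fixed $M$, and then letting $M\to\infty$, we obtain $\sum_v\gamma_v/(d+1)\le1$.
\end{proof}

At a place where we have no useful form we shall take $F_v=z$ and $\gamma_v=0$.

\section{Proof of Theorem \ref{thm:1}}

The proof distinguishes two cases. If there is a large free set, then the forms of Proposition \ref{prop:count} in its variables do not lie in $\fp$. If there is none, then the loss in Proposition \ref{prop:forms} is small enough for the determinants to suffice.

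Choose an integer $s\ge4$ such that $e=\lceil4s/\varepsilon\rceil$ satisfies
\begin{equation}\label{eq:s}
\tau_s\,\varepsilon^2/8>e+1 .
\end{equation}
Since $\tau_s$ grows exponentially, we can take $s=O(\log(2/\varepsilon))$. Put
\begin{equation}\label{eq:k}
k=\lfloor8e/\varepsilon^2\rfloor+2,\qquad m=\lceil8k/\varepsilon\rceil .
\end{equation}
Then $m=O(\varepsilon^{-4}\log(2/\varepsilon))$.

Suppose that infinitely many Diophantine $m$-tuples in $K$ satisfy \eqref{eq:main}. By Northcott's theorem they give a sequence of points with $H\to\infty$. After passing to a subsequence, we may assume that the limits
$$
w_v=\lim\frac{\log\|\ba\|_v}{\log H},\qquad
u_{iv}=\lim\frac{\log\max(1,|a_i|_v)}{\log H}
$$
exist for all $v\in S$ and $i\in[m]$. They satisfy
$$
0\le u_{iv}\le w_v,\qquad\sum_{v\in S}w_v\le1,\qquad\sum_{v\in S}u_{iv}\ge\varepsilon .
$$
Let $I_v=\{i:u_{iv}>\varepsilon w_v/2\}$. If $I_v$ is not empty, then $w_v>0$, and for almost all terms
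\begin{equation}\label{eq:theta}
|a_i|_v\ge\Theta_v:=H^{\varepsilon w_v/2}\ge4\qquad(i\in I_v).
\end{equation}
Passing to further subsequences, we may assume that \eqref{eq:theta} holds for all terms, that all terms have the same type $\sigma_v$ on $I_v$ at $v$, and that the sequence is generic.

We next show that the sets $I_v$ are large at places of substantial total weight. For each $i$, the places with $i\notin I_v$ contribute at most $\varepsilon/2$ to $\sum_vu_{iv}$. Hence $\sum_{v:\,i\in I_v}w_v\ge\varepsilon/2$. For a nonempty $J\subset[m]$ put
$$
S_J=\{v\in S:|I_v\cap J|\ge\varepsilon|J|/4\}.
$$
Summing over $i\in J$ gives
$$
\frac{\varepsilon|J|}2\le\sum_{v\in S}w_v|I_v\cap J|\le\frac{\varepsilon|J|}4+|J|\sum_{v\in S_J}w_v ,
$$
and therefore
\begin{equation}\label{eq:weight}
\sum_{v\in S_J}w_v\ge\varepsilon/4 .
\end{equation}

Assume first that there is a free set $J$ with $|J|=e$. For $v\in S_J$ we have $|I_v\cap J|\ge s$, so we can choose $I\subset I_v\cap J$ with $|I|=s$. Proposition \ref{prop:count} a) gives a nonzero form $F_v\in R_I$ of positive degree with $\ord_{\sigma_v}F_v\ge\tau_s\deg F_v$. It is not in $\fp$, because $J$ is free. By Proposition \ref{prop:local} a) and \eqref{eq:theta}, we may apply Proposition \ref{prop:forms} with $\gamma_v=\tau_s\varepsilon w_v/2$ for $v\in S_J$. With \eqref{eq:weight} this yields $\tau_s\varepsilon^2/8\le e+1$, contrary to \eqref{eq:s}.

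Hence $J=[m]$ satisfies $d(J)+1\le e$. For $v\in S_J$ we have $|I_v|\ge\varepsilon m/4\ge2k$. Let $F_v$ be the determinant $\Delta_{\sigma_v}$ formed with $2k$ indices from $I_v$. Since $\Theta_v\to\infty$, Proposition \ref{prop:local} b) shows that $F_v(x)\ne0$ for almost all terms, so $F_v\notin\fp$. The order of $F_v$ is $k-1$ times its degree, so Proposition \ref{prop:forms} applies with $\gamma_v=(k-1)\varepsilon w_v/2$ for $v\in S_J$. With \eqref{eq:weight} this yields $(k-1)\varepsilon^2/8\le e$, contrary to \eqref{eq:k}. This proves Theorem \ref{thm:1}.

\section{Tuples with a large common denominator}

If $G_S(\ba)$ is large, then all the elements are large at the same places. This allows us to use the whole basis from Proposition \ref{prop:count} b), which gives better constants.

\begin{proposition}\label{prop:common}
Let $0<\delta\le1$ and $\tau>0$, and let $e\ge4$ and $k$ be integers with
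\begin{equation}\label{eq:conditions}
\delta\,\beta(e,\tau)>1,\qquad\delta(k-1)>e .
\end{equation}
Then the Diophantine $e$-tuples in $K$ with $G_S(\ba)\ge H(\ba)^\delta$ are not Zariski dense in $K^e$, and only finitely many Diophantine $2k$-tuples in $K$ satisfy this inequality.
\end{proposition}

\begin{proof}
Fix $0<\delta'<\delta$ and $\beta<\beta(e,\tau)$ with $\delta'\beta>1$ and $\delta'(k-1)>e$. Consider any sequence of points whose tuples have length $m\ge e$, with $G_S(\ba)\ge H^\delta$ and $H\to\infty$. Pass to a subsequence along which
$$
\frac{\log\min_i\max(1,|a_i|_v)}{\log H}
$$
converges for each $v\in S$. The limits add up to at least $\delta$. So there are a subset $S'\subset S$ and numbers $\theta_v>0$, $v\in S'$, with $\sum_{v\in S'}\theta_v=\delta'$, such that for almost all terms
$$
|a_i|_v\ge H^{\theta_v}\ge4\qquad(v\in S',\ i\in[m]).
$$
Passing to further subsequences, we may assume that this holds for all terms, that all terms have the same type $\sigma_v$ on $[m]$ at each $v\in S'$, and that the sequence is generic.

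We claim that there is no free set $J$ with $|J|=e$. Otherwise $A_J=R_J$. Fix a large $M$. For $v\in S'$ take the basis of $(R_J)_M$ given by Proposition \ref{prop:count} b) for the signs $\sigma_v$, and for $v\in S\setminus S'$ take any basis. By Proposition \ref{prop:local} a), the hypothesis of Proposition \ref{prop:bases} holds with $\gamma=\delta'\beta>1$, which is impossible. This proves the claim.

Suppose that the $e$-tuples in question are Zariski dense. Enumerate the nonzero polynomials in $e$ variables over $K$, and choose the $j$th tuple outside the zeros of the first $j$ of them. No nonzero polynomial vanishes at infinitely many terms of this sequence. In particular no tuple is repeated infinitely often, so $H\to\infty$. Moreover, $[e]$ is free for every generic subsequence. This contradicts the claim.

Finally, suppose that there are infinitely many $2k$-tuples in question. Take $m=2k$ and a sequence as above. By the claim, $d([m])+1\le e$. By Proposition \ref{prop:local}, we may apply Proposition \ref{prop:forms} with $F_v=\Delta_{\sigma_v}$ and $\gamma_v=(k-1)\theta_v$ for $v\in S'$. This gives $\delta'(k-1)\le e$, a contradiction.
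\end{proof}

We have
$$
\beta\left(6,\tfrac54\right)=\frac54-\frac{7^6}{2^{19}}>1.025,\qquad
\beta(10,3)=3-\frac{13^{11}}{11\cdot2^{40}}>2.8 .
$$
Hence \eqref{eq:conditions} holds for $(\delta,e,\tau,k)=(0.98,6,\frac54,8)$ and for $(\delta,e,\tau,k)=(\frac25,10,3,27)$. This proves Theorem \ref{thm:2}.

\section{Application to $D(n)$-tuples}

We now prove Theorem \ref{thm:3}. Let $K=\Q(\sqrt{-1},\sqrt p:p\in P)$, and let $S$ be the set of places of $K$ above $P\cup\{\infty\}$. This one field contains $\sqrt n$ for every $n$ under consideration.

By \cite[Theorem 1]{D02}, a $D(n)$-tuple of positive integers has at most $21$ elements in $[|n|^3,\infty)$. The absolute values of the negative elements of a $D(n)$-tuple again form a $D(n)$-tuple. Hence at most $42$ elements $c$ satisfy $|c|\ge|n|^3$, and it remains to count the others.

If $c_1,\dots,c_m$ are distinct elements of a $D(n)$-tuple, then the numbers $a_i=c_i/\sqrt n$ form a Diophantine $m$-tuple in $K$. Its height is that of the projective point $(\sqrt n:c_1:\dots:c_m)$, whose coordinates are algebraic integers. Hence
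\begin{equation}\label{eq:upper}
H(\ba)\le\max\bigl(|n|^{1/2},\max_i|c_i|\bigr).
\end{equation}
The finite places of $S$ give
\begin{equation}\label{eq:lower}
H(\ba)\ge H_S(a_i)\ge\left(\frac{|n|}{\gcd(c_i^2,n)}\right)^{1/2}.
\end{equation}
If all the $c_i$ are coprime to $n$, then also
\begin{equation}\label{eq:G}
G_S(\ba)=\max\bigl(|n|^{1/2},\min_i|c_i|\bigr).
\end{equation}
For the elements counted in Theorem \ref{thm:3}, the right side of \eqref{eq:lower} is at least $|n|^{\varepsilon/2}$. So for large $|n|$, the tuple $\ba$ is not one of the finitely many tuples allowed by Theorem \ref{thm:2}, or by Theorem \ref{thm:1} with exponent $\varepsilon/6$.

For a), take the $c_i$ coprime to $n$ and compare \eqref{eq:upper} with \eqref{eq:G}. If all $|c_i|\le|n|^{5/4}$, or if all $|c_i|$ lie between $|n|^{5/4}$ and $|n|^3$, then $G_S(\ba)\ge H(\ba)^{2/5}$. By Theorem \ref{thm:2} b), each of these two ranges contains at most $53$ elements coprime to $n$. The total is at most $53+53+42=148$. If all $|c_i|\le|n|^{0.51}$, then $G_S(\ba)\ge H(\ba)^{0.98}$, since $0.98\cdot0.51<1/2$. By Theorem \ref{thm:2} a), there are at most $15$ such elements.

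For b), if $|c_i|<|n|^3$ and $\gcd(c_i^2,n)\le|n|^{1-\varepsilon}$ for all $i$, then $H_S(a_i)\ge H(\ba)^{\varepsilon/6}$ by \eqref{eq:upper} and \eqref{eq:lower}. By Theorem \ref{thm:1} there are at most $m(\varepsilon/6)-1$ such elements. Adding the $42$ large elements completes the proof.

\subsection*{Example}
For the sextuple \eqref{eq:gibbs} and $S=\{2,3,\infty\}$ we have $H(\ba)=19534284$ and $\min_iH_S(a_i)=155$, so \eqref{eq:main} holds with $\varepsilon=1/4$. Theorem \ref{thm:1} gives a single length at which there are only finitely many tuples of this kind, whichever finite set of primes replaces $\{2,3\}$.

Over number fields, the exceptions in Theorems \ref{thm:1} and \ref{thm:2} cannot be removed. For positive integers $m$ and $t$, the set $\{t,2t,\dots,mt\}$ is a Diophantine $m$-tuple in the field generated by the numbers $\sqrt{ijt^2+1}$. If $S$ is the set of archimedean places, then $G_S(\ba)=t$ and $H(\ba)=mt$. So for $\varepsilon<1$ and large $t$, this tuple satisfies the inequalities in both theorems.

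\end{document}
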